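# Factorization systems and double ∞-categories beyond orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juran proved that orthogonal factorization systems embed fully faithfully into double ∞-categories, and determined the image. We show that orthogonality can be dropped: it suffices that the ∞-category of factorizations of each morphism be *weakly* contractible. We determine the image in this generality and show that the hypothesis is sharp. The theorem applies to every weak factorization system on an ∞-category with pullbacks or with pushouts. Its main ingredient is a formula for the mapping spaces of the ∞-category generated by a double ∞-category.

## 1. Introduction

"Category" means ∞-category. A *double Segal space* is a bisimplicial space that is Segal in each variable. It is a *double category* if it is also complete in each variable. The first variable is horizontal.

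A *triple* $T=(C,E,M)$ is a category $C$ with two subcategories containing all equivalences. Maps of triples preserve both subcategories. The double category $\operatorname{Fact}(T)$ has as $(p,q)$-simplices the functors $[p]\times[q]\to C$ with rows in $E$ and columns in $M$. Put $\operatorname{Sq}C=\operatorname{Fact}(C,C,C)$. The functor $\operatorname{Sq}$ from categories to bisimplicial spaces has a left adjoint $\operatorname{Gr}$.

### Previous results

* Juran [J, Theorem A] proved that $\operatorname{Fact}$ is fully faithful on orthogonal factorization systems. The image consists of the double categories in which a left side and a bottom side extend uniquely to a square. Štěpán [Š] had treated strict and orthogonal systems on ordinary categories. Geiß [G] uses Juran's embedding to straighten orthogonal systems.
* Fisher [F] proved that $\operatorname{Gr}\operatorname{Fact}(T)\simeq C$ for orthogonal systems.
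* Raptis and Steimle [RS] proved that $\operatorname{Fact}$ is fully faithful on relative categories, that is, on triples $(C,W,C)$.
* Liu and Zheng [LZ, §4], extending Deligne [D], gave a gluing criterion. For two classes, it yields $\operatorname{Gr}\operatorname{Fact}(T)\simeq C$ if every $n$-simplex of $C$, for every $n$, has a weakly contractible category of compactifications with transition maps in one fixed class. They verify this under hypotheses which include that $M$ has pullbacks preserved by $M\to C$. This forces $M$ to be closed under diagonals.
* Weber [W] computed the ordinary category generated by a strict *crossed* double category in terms of corners.

### New results

For $f\colon x\to y$, let $C_f=(C_{x/})_{/f}$ be the category of all factorizations $x\to z\to y$ of $f$. Let $\operatorname{Fac}(f)\subset C_f$ be the full subcategory on those with $x\to z$ in $E$ and $z\to y$ in $M$. For an orthogonal system, $\operatorname{Fac}(f)$ is the terminal category [HTT, 5.2.8.17].

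**Definition.** A triple is an *aspherical factorization system* if every $\operatorname{Fac}(f)$ is weakly contractible.

In a double Segal space $D$, write $D\langle m,e;e',m'\rangle$ for the space of squares with boundary

$$\begin{array}{ccc}x&\xrightarrow{\ e'\ }&z\\ {\scriptstyle m}\downarrow\ \ &&\ \ \downarrow{\scriptstyle m'}\\ o&\xrightarrow{\ e\ }&y.\end{array}$$

Call $(m,e)$ a *hook* and $(e',m')$ a *corner* from $x$ to $y$. Let $\operatorname{Fill}(m,e)$ be the bisimplicial space whose $(k,l)$-simplices are the arrays of $(k+1)\times(l+1)$ squares with left boundary $1,\dots,1,m$ and bottom boundary $e,1,\dots,1$. Its vertices are the squares filling the hook.

Consider corners $(e,m)$ from $x$ to $y$ and $(e',m')$ from $y$ to $x$. Call the second a *left inverse* of the first, and the first a *right inverse* of the second, if for some corner $(e'',m'')$ both $D\langle m,e';e'',m''\rangle$ and $D\langle 1_x,1_x;e''e,m'm''\rangle$ are nonempty.

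We use three conditions on $D$.

* **(F1)** Every $\operatorname{Fill}(m,e)$ has contractible realization.
* **(F2)** Pasting a square in $D\langle 1,e_1;e_0,v\rangle$ on top always gives an equivalence
$$D\langle m,e;e_1,m_1\rangle\to D\langle m,e;e_0,m_1v\rangle .$$
Pasting a square in $D\langle m_0,1;w,m_1\rangle$ on the right always gives an equivalence
$$D\langle m,e;e_0,m_0\rangle\to D\langle m,e;we_0,m_1\rangle .$$
* **(F3)** Every corner with a left and a right inverse is the corner of a square whose left and bottom sides are equivalences.

**Theorem A.** *The functor $\operatorname{Fact}$ is an equivalence from aspherical factorization systems to double categories satisfying (F1)–(F3). Moreover, if $T$ is aspherical and $T'$ is any triple, then*
$$\operatorname{Map}(T,T')\simeq\operatorname{Map}(\operatorname{Fact}T,\operatorname{Fact}T').$$

Theorem 5.3 gives a version without completeness, in which (F3) disappears.

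Let $\operatorname{Fac}^M(f)\subset \operatorname{Fac}(f)$ be the wide subcategory of morphisms lying in $M$, and define $\operatorname{Fac}^E(f)$ likewise.

**Theorem B.** *A triple is aspherical if it satisfies one of the following conditions or their duals.*

1. *It admits functorial $(E,M)$-factorizations.*
2. *Every $\operatorname{Fac}^M(f)$ is weakly contractible.*
3. *Every morphism has an $(E,M)$-factorization, and any two morphisms of $M$ with a common target have a pullback in $C$ whose projections lie in $M$.*

Case 1 contains both orthogonal systems and relative categories. Case 2 shows that, for two classes, the Liu–Zheng hypothesis is needed only for $n=1$. Example 7.1 shows that asphericity is weaker still.

By case 3, **weak factorization systems on categories with pullbacks or with pushouts embed fully faithfully into double categories**. Case 3 also covers closed immersions and smooth maps of quasi-projective schemes over a field, where $M$ is not closed under diagonals.

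The corners from $x$ to $y$ are the vertices of a bisimplicial space $\operatorname{Cor}(x,y)$, defined in §3.

**Theorem C.** *If a double Segal space $D$ satisfies (F1), then composition induces equivalences $|\operatorname{Cor}(x,y)|\simeq(\operatorname{Gr}D)(x,y)$.*

**Theorem D.** *Let $T$ be a triple and $0\le n\le\infty$. If every $|\operatorname{Fac}(f)|$ is $n$-connective, then $\operatorname{Gr}\operatorname{Fact}(T)\to C$ is essentially surjective and $n$-connective on mapping spaces.*

In §8 we show that this bound is optimal and that Theorem A fails for arbitrary weak factorization systems. We also prove a maximality property of the aspherical systems.

The proofs rest on two inductions on connectivity, Propositions 3.3 and 6.1. These take the place of unique fillers and of limits in $C$.

## 2. Conventions and standard facts

We identify categories with complete Segal spaces and write $C(x,y)$ for mapping spaces. The representable bisimplicial spaces are $\Delta^{p,q}$, so $\operatorname{Gr}\Delta^{p,q}=[p]\times[q]$. Points of $Z_{p,q}$ are *grids*, with $(0,0)$ the top left vertex. We write $|Z|$ for the colimit of $Z$; thus $|Z|\simeq|\operatorname{Gr}Z|$. A *weak equivalence* is a map inverted by $|-|$. Since $(\operatorname{Sq}C)_{k,\bullet}=\operatorname{Fun}([k],C)$, we have $|\operatorname{Sq}C|\simeq|C|$.

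**(S1) Connectivity.** A space is *$n$-connective* if it is $(n-1)$-connected; $0$-connective means nonempty. A map is $n$-connective if its fibers are. Such maps are closed under composition, cobase change and colimits in the arrow category. They are inverted by the truncation $\tau_{<n}$, where $\tau_{<\infty}$ is the identity.

If a functor $A\to B$ is essentially surjective and $n$-connective on mapping spaces, then $|A|\to|B|$ is $(n+1)$-connective. Indeed, the Segal space $B'_p=B_p\times_{B_0^{p+1}}A_0^{p+1}$ has completion $B$. The map $A\to B'$ is an equivalence in degree $0$ and $n$-connective in every degree. Now use that a simplicial map which is $(r-p)$-connective in each degree $p$ has $r$-connective realization [ERW, Lemma 2.4].

**(S2) Descent.** A map $Z\to Y$ of bisimplicial spaces is *equifibered* if all its naturality squares are cartesian. This holds if and only if $Z\simeq Y\times_{|Y|}|Z|$ [HTT, 6.1.3.9].

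**(S3) Left fibrations.** Initial functors and left fibrations form an orthogonal factorization system on categories. Initial functors are stable under products with any category.

For a map $H\to S$ of Segal spaces, factor its Rezk completion in this way as $\widehat H\to\widehat P\to\widehat S$, and put $P=S\times_{\widehat S}\widehat P$. This gives a functorial factorization $H\to P\to S$. The second map is a left fibration, and the first is initial after completion. For $s\in S_0$, the maps
$$H\times_SS_{/s}\longrightarrow P\times_SS_{/s}\longleftarrow P_s$$
are weak equivalences. For categories this is the pointwise formula for left Kan extension. The general case follows because completion maps are fully faithful and surjective on objects [R], so these comma constructions commute with completion.

**(S4) Cutting over $\Delta^1$.** Let $S\to\Delta^1$ be a map of simplicial spaces with fibers $S^0,S^1$. Let $S^{01}_{k,k'}\subset S_{k+1+k'}$ be the part over the simplex with $k+1$ zeros and $k'+1$ ones. Then, naturally in $S$,
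$$|S|\simeq|S^0|\sqcup_{|S^{01}|}|S^1|.$$
Indeed, $|S|$ is a colimit over $(\Delta_{/[1]})^{\mathrm{op}}$. Taking images is a cocartesian fibration from this category to the span $\{0\}\leftarrow\{0,1\}\to\{1\}$, with fibers $\Delta^{\mathrm{op}}$, $(\Delta\times\Delta)^{\mathrm{op}}$ and $\Delta^{\mathrm{op}}$. Compute the colimit fiberwise.

## 3. Corners and fillers

Fix a double Segal space $D$. For an object $x$ and a row $c=(c_0\to\dots\to c_p)\in D_{p,0}$, define
$$H^x_{k,l}=\{x\}\times_{D_{0,l}}D_{1+k,l},\qquad V(c)_{k,l}=D_{k,l+1}\times_{D_{k,0}}\Delta^p_k .$$
Thus $H^x$ consists of grids with an extra left column constant at $x$. Similarly, $V(c)$ consists of maps $\alpha\colon[k]\to[p]$ together with grids having an extra bottom row $\alpha^*c$. The bisimplicial operators retain the extra column or row. Deleting it gives maps to $D$. Put
$$\operatorname{Cor}(x,y)=H^x\times_DV(y).$$

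A *long hook* consists of a column $a=(a_0\to\dots\to a_q\to o)$ and a row $b=(o\to c_0\to\dots\to c_p)$. Define
$$\operatorname{Fill}(a,b)_{k,l}=D_{1+k,l+1}\times_{(D_{1+k,0}\times_{D_{0,0}}D_{0,l+1})}(\Delta^p_k\times\Delta^q_l).$$
A point is a pair $(\alpha,\beta)$ together with a grid having bottom row $(o,c_{\alpha(0)},\dots,c_{\alpha(k)})$ and left column $(a_{\beta(0)},\dots,a_{\beta(l)},o)$. For $p=q=0$ this is $\operatorname{Fill}(m,e)$.

For a hook from $x$ to $y$, deleting the bottom row and deleting the left column together define a map
$$\partial\colon\operatorname{Fill}(m,e)\to\operatorname{Cor}(x,y).$$
It forgets only the bottom left square. By the Segal conditions, restriction to the vertex $(0,l)$ therefore gives
$$\operatorname{Fill}(m,e)_{k,l}\simeq\operatorname{Cor}(x,y)_{k,l}\times_{\operatorname{Cor}(x,y)_{0,0}}\operatorname{Fill}(m,e)_{0,0}.\tag{1}$$

**Lemma 3.1.** *Condition (F2) holds if and only if $\partial$ is equifibered for every hook.*

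*Proof.* By pasting of pullbacks, it suffices to test equifiberedness on the vertex inclusions $\Delta^{0,0}\to\Delta^{k,l}$. By (1), the bottom left vertex always passes the test. If both vertices of $\Delta^{0,1}$ and of $\Delta^{1,0}$ pass, then the property propagates along edges to every vertex of $\Delta^{k,l}$.

So only the top vertex of $\Delta^{0,1}$ and the right vertex of $\Delta^{1,0}$ need testing. By (1), the maps they induce on fibers of $\partial$ are the two pasting maps in (F2). ∎

Call $Z\to Y$ a *horizontal left fibration* if restriction to the leftmost column gives $Z_{k,l}\simeq Z_{0,l}\times_{Y_{0,l}}Y_{k,l}$ for all $k,l$. By the Segal conditions, examples are
$$H^x\times_DV(c)\to V(c)\qquad\text{and}\qquad\operatorname{Fill}(a,o\to c)\to V(c).$$
In both cases the additional data are attached to the leftmost column.

**Lemma 3.2.** *Suppose that $|\operatorname{Fill}(a,b)|$ is $n$-connective for all long hooks. Let $c\in D_{p,0}$, and let $Z\to V(c)$ be a horizontal left fibration. Then $|Z\times_{V(c)}V(c_p)|\to|Z|$ is $n$-connective.*

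*Proof.* Induct on $p$, the case $p=0$ being trivial. Compose $Z\to V(c)\to\Delta^{p,0}$ with the map $[p]\to[1]$ sending only $0$ to $0$. Applying (S4) in each vertical degree and realizing gives
$$|Z|\simeq|Z^0|\sqcup_{|W|}|Z^1|,$$
where $W_{k,k',l}\subset Z_{k+1+k',l}$. Here $Z^1$ is the restriction of $Z$ to $V(c_1\to\dots\to c_p)$. By the inductive hypothesis and cobase change, it suffices to prove that $|W|\to|Z^0|$ is $n$-connective.

It is enough to do this for each fixed $k$. Consider
$$W_{k,\bullet,\bullet}\to Z^0_{k,\bullet},$$
with the target regarded as constant in the variable $k'$. A map $\Delta^{0,q}\to Z^0_{k,\bullet}$ has an underlying grid in $D_{k,q+1}$. Its rightmost column $a$ ends at $c_0$, so $(a,c)$ is a long hook with $o=c_0$.

Since $Z\to V(c)$ is a horizontal left fibration, extending a grid of $Z$ to the right is the same as extending its image in $V(c)$. By the Segal condition, these extensions depend only on the rightmost column. Hence
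$$W_{k,\bullet,\bullet}\times_{Z^0_{k,\bullet}}\Delta^{0,q}\simeq\operatorname{Fill}(a,c).$$
The target $Z^0_{k,\bullet}$ is a colimit of such representables, and colimits are universal. So the realized map is a colimit of $n$-connective maps $|\operatorname{Fill}(a,c)|\to *$. ∎

**Proposition 3.3.** *If $|\operatorname{Fill}(m,e)|$ is $n$-connective for all hooks, then the same holds for all long hooks.*

*Proof.* For a long hook $(a,b)$ as above, consider
$$|\operatorname{Fill}(a_0\to o,\ o\to c_p)|\longrightarrow|\operatorname{Fill}(a,\ o\to c_p)|\longrightarrow|\operatorname{Fill}(a,b)|.\tag{2}$$
The source is $n$-connective, so the target is nonempty. Suppose inductively that $|\operatorname{Fill}(a,b)|$ is $j$-connective for all long hooks, where $0\le j<n$.

By Lemma 3.2, the second map in (2) is $j$-connective. Now reflect $D$ in the antidiagonal, that is, exchange and reverse the two simplicial directions. This preserves long hooks and the realizations of their fillers, and it makes $a_0$ the last vertex of the row. Lemma 3.2 for the reflected double Segal space shows that the first map is $j$-connective too.

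A space receiving a $j$-connective map from a $(j+1)$-connective space is $(j+1)$-connective. This completes the induction. ∎

## 4. Mapping spaces in $\operatorname{Gr}D$

For $D=\operatorname{Sq}C$ we have $H^x=\operatorname{Sq}(C_{x/})$ and $V(y)=\operatorname{Sq}(C_{/y})$. Hence $\operatorname{Cor}(x,y)=\operatorname{Sq}(C_{x/}\times_CC_{/y})$. Composition maps this to the constant bisimplicial space $C(x,y)$, with fibers $\operatorname{Sq}(C_f)$. This map is a weak equivalence, since each $C_f$ has a terminal object.

Consequently, any $\phi\colon D\to\operatorname{Sq}C$ induces a *composition map*
$$\kappa_\phi\colon\operatorname{Cor}(x,y)\to C(\phi x,\phi y),$$
natural in $D$ and $C$. In this section, $A=\operatorname{Gr}D$ and $\eta\colon D\to\operatorname{Sq}A$ is the unit.

**Lemma 4.1.** *Let $Z\to D$ be a map of bisimplicial spaces, with fibers $Z_y$ over the objects $y$. Suppose that, for every grid $\Delta^{p,q}\to D$ with bottom right vertex $y$, the map $|Z_y|\to|Z\times_D\Delta^{p,q}|$ is a $\tau_{<n}$-equivalence. Then so is the canonical map $|Z_y|\to|\operatorname{Gr}Z\times_AA_{/y}|$, for every $y$.*

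*Proof.* We use the bisimplicial form of the familiar last-vertex localization (compare [C, §7.3]). For a bisimplicial space $Y$, let $I_Y=(\Delta\times\Delta)_{/Y}$. Let $W_Y\subset I_Y$ consist of the maps preserving the bottom right vertex.

Both $I_Y$ and $W_Y$ are categories of elements, so they preserve colimits in $Y$ by the coend formula for unstraightening [GHN]. Hence so does
$$I_Y[W_Y^{-1}]=I_Y\sqcup_{W_Y}|W_Y|.$$
For $Y=\Delta^{p,q}$, the last-vertex functor $I_Y\to[p]\times[q]$ inverts $W_Y$. It has the fully faithful right adjoint $(i,j)\mapsto([i]\subset[p],[j]\subset[q])$, with unit in $W_Y$. Thus $I_Y[W_Y^{-1}]\simeq\operatorname{Gr}Y$, naturally for representables and hence for all $Y$. In particular, every object of $\operatorname{Gr}Y$ comes from $Y_{0,0}$.

Let $\lambda\colon I_D\to A$ be this localization. Let $\Phi$ be the left Kan extension of the terminal space-valued functor along $I_Z\to I_D$. Its value at a grid is $|Z\times_D\Delta^{p,q}|$. Since $I_Z\to\operatorname{Gr}Z$ is a localization, $\lambda_!\Phi$ is the left Kan extension of the terminal functor along $\operatorname{Gr}Z\to A$. The map in the conclusion is therefore the unit $\Phi\to\lambda^*\lambda_!\Phi$ at $y$.

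By the hypothesis and two-out-of-three, $\tau_{<n}\Phi$ inverts $W_D$. It therefore lies in the image of the fully faithful functor $\lambda^*$, and its unit is an equivalence. Since $\tau_{<n}\lambda_!\Phi\simeq\tau_{<n}\lambda_!\tau_{<n}\Phi$, the claim follows. ∎

Theorem C is the case $n=\infty$ of the next result.

**Theorem 4.2.** *If every $|\operatorname{Fill}(m,e)|$ is $n$-connective, then $\kappa_\eta\colon|\operatorname{Cor}(x,y)|\to A(x,y)$ is a $\tau_{<n}$-equivalence.*

*Proof.* Put $H=H^x$. Apply (S3) to each $H_{k,\bullet}\to D_{k,\bullet}$ to obtain $H\to P\to D$. Each $\operatorname{Fun}([k],A_{x/})\to\operatorname{Fun}([k],A)$ is a left fibration. By functoriality of the factorization, the map $H\to\operatorname{Sq}(A_{x/})$ induced by $\eta$ extends to a map
$$\psi\colon P\to\operatorname{Sq}(A_{x/})$$
over $\eta$.

*Step 1: $\psi$ induces $|\operatorname{Gr}P\times_AA_{/y}|\simeq A(x,y)$.* Writing a hat for the category associated to a simplicial space, we have
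$$\operatorname{Gr}Y\simeq\int^{[k]}[k]\times\widehat{Y_{k,\bullet}}\simeq\int^{[l]}\widehat{Y_{\bullet,l}}\times[l].$$
Indeed, all three expressions preserve colimits and agree on representables. So $\operatorname{Gr}$ sends a map that is levelwise initial, in either direction, to an initial functor.

This applies to $H\to P$. It also applies to $\{1_x\}\to H$, because $H_{\bullet,l}$ is the coslice of $D_{\bullet,l}$ under the constant column at $x$. Thus $1_x$ is an initial object of $\operatorname{Gr}P$. The functor $\operatorname{Gr}P\to A_{x/}$ preserves initial objects, so it is initial. Step 1 follows.

*Step 2: $P\to D$ satisfies the hypothesis of Lemma 4.1.* Take a grid $\Delta^{p,q}\to D$ with bottom row $c$ and $c_p=y$. The inclusion of the bottom row gives a weak equivalence
$$P\times_D\Delta^{p,0}\to P\times_D\Delta^{p,q}.$$
Indeed, in each horizontal degree it is a coproduct of inclusions of the fiber over $q$ into a left fibration over $[q]$.

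Next, $V(c)_{k,\bullet}$ is the coproduct of the slices $(D_{k,\bullet})_{/\alpha^*c}$ over $\alpha\colon[k]\to[p]$. By (S3) there are weak equivalences, natural in $c$,
$$P\times_D\Delta^{p,0}\longrightarrow P\times_DV(c)\longleftarrow H\times_DV(c).\tag{3}$$
The map to be tested is thereby identified with $|H\times_DV(y)|\to|H\times_DV(c)|$. This is $n$-connective by Proposition 3.3 and Lemma 3.2.

*Step 3.* By Lemma 4.1 and Step 1, the map $|P_y|\to A(x,y)$ induced by $\psi$ on fibers is a $\tau_{<n}$-equivalence. It is the restriction to $P_y$ of
$$P\times_DV(y)\to\operatorname{Sq}(A_{x/}\times_AA_{/y})\to A(x,y).$$
The restriction of this same map to $H\times_DV(y)$ is $\kappa_\eta$. Now apply (3) with $c=y$. ∎

## 5. The equivalence without completeness

Let $\mathcal B$ be the category of pairs $(E,M)$ of Segal spaces with a common space of objects $X$. The functor $uD=(D_{\bullet,0},D_{0,\bullet})$ from double Segal spaces to $\mathcal B$ has the right adjoint
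$$R(E,M)_{p,q}=E_p^{\,q+1}\times_{X^{(p+1)(q+1)}}M_q^{\,p+1}.$$
The three terms here are the right adjoints of restriction to $D_{\bullet,0}$, $D_{0,0}$ and $D_{0,\bullet}$. The formula shows that $uR\simeq\mathrm{id}$.

A *flagged triple* $T$ consists of $(E,M)\in\mathcal B$, a category $C$, and a map $(E,M)\to u\operatorname{Sq}C$ such that $X\to C^\simeq$ is surjective on components. Triples form the full subcategory of flagged triples for which $X\simeq C^\simeq$ and $E_1\to C_1\leftarrow M_1$ are monomorphisms. Extend $\operatorname{Fact}$ by
$$\operatorname{Fact}(T)=R(E,M)\times_{Ru\operatorname{Sq}C}\operatorname{Sq}C .$$
Mapping into this pullback shows that $\operatorname{Fact}$ has the left adjoint $LD=(uD,\operatorname{Gr}D,u\eta)$.

Since $u\operatorname{Fact}(T)=(E,M)$, the counit is an equivalence exactly when $\varepsilon\colon\operatorname{Gr}\operatorname{Fact}(T)\to C$ is one.

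Call $\phi\colon D\to\operatorname{Sq}C$ *exact* if it induces an equivalence on the space of squares with each given boundary. The projection $\operatorname{Fact}(T)\to\operatorname{Sq}C$ is exact. By the Segal conditions, the unit $D\to\operatorname{Fact}(LD)$ is an equivalence exactly when $\eta$ is exact.

**Lemma 5.1.** *For every $\phi\colon D\to\operatorname{Sq}C$ and every hook from $x$ to $y$ there is a commutative square*
$$\begin{array}{ccc}\operatorname{Fill}(m,e)&\xrightarrow{\ \partial\ }&\operatorname{Cor}(x,y)\\ \downarrow&&\ \ \downarrow{\scriptstyle\kappa_\phi}\\ \{\phi(e)\phi(m)\}&\longrightarrow&C(\phi x,\phi y).\end{array}\tag{4}$$
*All these squares are cartesian if and only if $\phi$ is exact.*

*Proof.* First let $\phi$ be the identity of $\operatorname{Sq}C$. Here $D\langle m,e;e',m'\rangle$ is the space of paths from $em$ to $m'e'$. The pasting maps in (F2) concatenate with a path, so they are equivalences. Hence $\partial$ is equifibered by Lemma 3.1.

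The category $\operatorname{Fill}(m,e)_{k,\bullet}$ is the fiber over $m$ of
$$\operatorname{Fun}([1+k],C)_{/r}\to C_{/o},\qquad r=(o\xrightarrow{e}y=\dots=y).$$
It has a terminal object, because evaluation at $0$ is a cartesian fibration. Thus $|\operatorname{Fill}(m,e)|\simeq *$. We know that $|\operatorname{Cor}(x,y)|\simeq C(x,y)$, and every vertex of $\operatorname{Fill}(m,e)$ has composite $em$. So (S2) gives the cartesian square (4).

For general $\phi$, paste this square with the square comparing $\partial$ for $D$ and for $\operatorname{Sq}C$. By (1), the comparison square is cartesian exactly when it is so in degree $(0,0)$. Requiring this for all hooks is the definition of exactness. ∎

For a flagged triple, objects $x,y\in X$ and $f\in C(x,y)$, let $\mathbb F(f)$ be the fiber over $f$ of $\operatorname{Cor}(x,y)\to C(x,y)$, formed in $\operatorname{Fact}(T)$. Lemma 5.1 gives
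$$\operatorname{Fill}(m,e)\simeq\mathbb F(em).\tag{5}$$

**Proposition 5.2.** *If every $|\mathbb F(f)|$ is $n$-connective, then $\varepsilon$ is essentially surjective and $n$-connective on mapping spaces.*

*Proof.* The space $X$ surjects onto the objects of both categories. Consider
$$|\operatorname{Cor}(x,y)|\xrightarrow{\kappa_\eta}(\operatorname{Gr}\operatorname{Fact}T)(x,y)\xrightarrow{\ \varepsilon\ }C(x,y).$$
The composite has fibers $|\mathbb F(f)|$, so it is $n$-connective. This settles $n=0$. The first map is a $\tau_{<n}$-equivalence by (5) and Theorem 4.2. For $n\ge1$, it follows that $\varepsilon$ is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at every basepoint. ∎

**Theorem 5.3.** *The adjunction $L\dashv\operatorname{Fact}$ restricts to an equivalence between double Segal spaces satisfying (F1) and (F2), and flagged triples for which every $|\mathbb F(f)|$ is contractible.*

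*Proof.* Let $T$ be such a flagged triple. Its counit is an equivalence by Proposition 5.2. Condition (F1) for $\operatorname{Fact}(T)$ follows from (5). By Lemma 5.1, each $\partial$ is pulled back from a map of constant bisimplicial spaces. It is therefore equifibered, and (F2) follows from Lemma 3.1.

Conversely, let $D$ satisfy (F1) and (F2), and consider (4) for $\phi=\eta$. Its bottom row is the realization of its top row, by (F1) and Theorem C. The top row is equifibered by Lemma 3.1. So (4) is cartesian by (S2), and $\eta$ is exact. Hence $D\simeq\operatorname{Fact}(LD)$. Theorem C now says that every $|\mathbb F(f)|$ for $LD$ is contractible. ∎

## 6. Proofs of Theorems A and D

Let $T$ be a triple. The category $B=\operatorname{Fac}(f)$ inherits the structure of a triple from $C$. The description of corners at the start of §4 gives
$$\mathbb F(f)=\operatorname{Fact}(B).\tag{6}$$
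Moreover, for every morphism $g\colon z\to z'$ of $B$, there is an equivalence of triples
$$\operatorname{Fac}_B(g)\simeq\operatorname{Fac}_C(g).\tag{7}$$
To see this, note that $C_f\to C$ is a composite of a right and a left fibration, so $(C_f)_g\simeq C_g$. If $z\to w\to z'$ is an $(E,M)$-factorization in $C_f$, then $w$ lies in $B$, because $E$ and $M$ are closed under composition.

**Proposition 6.1.** *All $|\operatorname{Fac}(f)|$ are $n$-connective if and only if all $|\mathbb F(f)|$ are.*

*Proof.* Suppose that $|\mathbb F(g)|$ is $j$-connective for all morphisms $g$ of $C$, with $j\ge0$. By (6) and (7), Proposition 5.2 applies to each triple $B=\operatorname{Fac}(f)$, with $j$ in place of $n$. By (S1), the map
$$|\mathbb F(f)|\simeq|\operatorname{Gr}\operatorname{Fact}B|\longrightarrow|\operatorname{Fac}(f)|\tag{8}$$
is then $(j+1)$-connective. Taking $j=n$ proves the "if" direction.

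Conversely, suppose all $|\operatorname{Fac}(f)|$ are $n$-connective. Then all $|\mathbb F(f)|$ are nonempty. If they are all $j$-connective with $j<n$, then both the map (8) and its target are $(j+1)$-connective. Hence so is its source. Conclude by induction. ∎

Theorem D follows from Propositions 6.1 and 5.2.

**Proof of Theorem A.** By Proposition 6.1, the aspherical systems are exactly the triples among the flagged triples of Theorem 5.3. Their counits are equivalences, which gives the assertion about mapping spaces. It remains to identify the image.

Let $T$ be a flagged triple as in Theorem 5.3, and put $D=\operatorname{Fact}(T)$. We must show that $T$ is a triple if and only if $D$ is complete and satisfies (F3).

Every morphism of $C$ is the composite of a corner. A boundary in $D$ has a filler exactly when it commutes in $C$. It follows that a corner $(e,m)$ has a left and a right inverse exactly when $me$ is invertible in $C$.

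Suppose $T$ is a triple. Then $D_{p,\bullet}$ and $D_{\bullet,p}$ are replete subcategories of $\operatorname{Fun}([p],C)$, so $D$ is complete. If $me$ is invertible, there is a square with corner $(e,m)$, left side $me$ and bottom side an identity. This proves (F3).

Conversely, suppose $D$ is complete and satisfies (F3). For $x,y\in X$, the fiber of
$$D_{1,\bullet}\to D_{0,\bullet}\times D_{0,\bullet}$$
over $(x,y)$ is a complete Segal space. By the definition of $\operatorname{Fact}$, it is the Čech nerve of $E(x,y)\to C(x,y)$. All morphisms of a Čech nerve are invertible, so completeness makes it constant. Thus $E(x,y)\to C(x,y)$ is a monomorphism. The same argument applies to $M$.

Since $M$ is complete, $X\to C^\simeq$ is now a monomorphism on path spaces. By (F3), every equivalence $x\to y$ in $C$ is the composite of an equivalence of $M$ and an equivalence of $E$. Both come from paths in $X$, by completeness. So $X\to C^\simeq$ is an equivalence on path spaces. It is surjective by definition, hence an equivalence, and $T$ is a triple. ∎

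## 7. Proof of Theorem B

Asphericity is invariant under $(C,E,M)\mapsto(C^{\mathrm{op}},M^{\mathrm{op}},E^{\mathrm{op}})$, so the dual statements follow from the stated ones. Fix $f\colon x\to y$.

**Case 1.** This is the standard argument from model categories [H, §14.6]. A functorial factorization gives an endofunctor $Q$ of $C_{x/}$ and a transformation $Q\to\mathrm{id}$, with $x\to Qz$ in $E$ and $Qz\to z$ in $M$. On $\operatorname{Fac}(f)$, the natural zigzag $z\leftarrow Qz\to Qy$ connects the identity to a constant functor.

**Case 2.** Put $F_k=\mathbb F(f)_{k,\bullet}$. This is the category of chains $z_0\to\dots\to z_k$ of $E$-morphisms in $\operatorname{Fac}(f)$, with transformations pointwise in $M$. By assumption $F_0=\operatorname{Fac}^M(f)$ is weakly contractible. By Proposition 6.1, it suffices to show that the functor $r\colon F_k\to F_{k-1}$ forgetting $z_k$ is a weak equivalence for $k\geq1$.

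For $z\in F_{k-1}$, the fiber $r^{-1}(z)$ is $\operatorname{Fac}^M(z_{k-1}\to y)$. Consider its inclusion into the comma category $z\downarrow r$. The slice of this inclusion over an object $(z',\,z\to rz')$ is
$$\operatorname{Fill}(z_{k-1}\to z'_{k-1},\ z'_{k-1}\to z'_k)_{0,\bullet},$$
formed in $\mathbb F(f)$. By (5)–(7), this is $\operatorname{Fac}^M(z_{k-1}\to z'_k)$.

All these categories are weakly contractible. Quillen's Theorem A shows first that $z\downarrow r$ is weakly contractible, and then that $r$ is a weak equivalence.

**Case 3.** We verify case 2 by showing inductively that all $|\operatorname{Fac}^M(g)|$ are $n$-connective. They are nonempty by assumption. Suppose they are $n$-connective, put $F=\operatorname{Fac}^M(f)$, and choose $z_0\in F$.

Let $N\subset C_{x/}$ be the wide subcategory of morphisms in $M$, so that $F$ is a full subcategory of $N_{/f}$. The formula $\rho(z)=z\times_yz_0$ defines a functor $F\to N_{/f}$ with natural projections $z\leftarrow\rho(z)\to z_0$. Indeed, the projections lie in $M$. For $z\to z'$ in $M$, the map $\rho(z)\to\rho(z')$ is its pullback along the $M$-morphism $\rho(z')\to z'$, so it lies in $M$ as well.

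Let $F'$ be the comma category of pairs $w,z\in F$ with a map $w\to\rho(z)$ in $N_{/f}$. The projection $\pi\colon F'\to F$ to $z$ is a cocartesian fibration with fibers $\operatorname{Fac}^M(x\to\rho(z))$. Hence $|\pi|$ is $n$-connective. It is also null-homotopic, by the natural zigzag $z\leftarrow w\to z_0$. Since it is surjective on $\pi_n$, the space $|F|$ is $(n+1)$-connective. ∎

A related contractibility statement for categories of fibrant objects is proved in [AC, §3].

**Example 7.1.** A triple on a linearly ordered set is aspherical as soon as every morphism factors, since each $\operatorname{Fac}(f)$ is then a nonempty chain. On $[4]$, let the nonidentity morphisms of the two classes be
$$E:\ 01,\,02,\,03,\,12,\qquad M:\ 14,\,24,\,34,\,23 .$$
The remaining morphisms $13$ and $04$ factor through $2$, so this triple is aspherical. But $\operatorname{Fac}(04)=\{1<2<3\}$, and both $\operatorname{Fac}^M(04)$ and $\operatorname{Fac}^E(04)$ are disconnected. Thus the Liu–Zheng hypothesis fails for either choice of transition maps.

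## 8. Sharpness

Let $B$ be a triple. Define a triple $B^\diamond$ by adjoining a new initial object $\hat0$ and a new terminal object $\hat1$. For $b\in B$, add $\hat0\to b$ to $E$ and $b\to\hat1$ to $M$. Add nothing else except identities. Then $\operatorname{Fac}(\hat0\to\hat1)=B$.

Call a triple *effective* if $\varepsilon\colon\operatorname{Gr}\operatorname{Fact}(T)\to C$ is an equivalence. Any triple with the mapping property of Theorem A is effective, as one sees by taking $T'=(A,A,A)$.

**Proposition 8.1.** *If $B^\diamond$ is effective, then $B$ is weakly contractible. Consequently, the aspherical systems form the largest class of effective triples closed under the operations $T\mapsto\operatorname{Fac}(f)^\diamond$.*

*Proof.* Let $G$ be the space-valued functor on $B^\triangleright$ that is the colimit cone of the terminal functor on $B$, so that $G(\hat1)=|B|$. Form $B'$ from $B^\triangleright$ by adjoining an object $\hat0$ with $B'(\hat0,-)=G$ on $B^\triangleright$, and with no incoming morphisms except its identity. The functor $\pi\colon B'\to B^\diamond$ is an equivalence over both $B^\triangleleft$ and $B^\triangleright$. Give $B'$ the corresponding classes $E$ and $M$.

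No grid contains both $\hat0$ and $\hat1$. Otherwise its left column would be constant at $\hat0$ and its bottom row constant at $\hat1$, which is impossible. Therefore
$$\operatorname{Fact}(\pi)\colon\operatorname{Fact}(B')\xrightarrow{\ \simeq\ }\operatorname{Fact}(B^\diamond).\tag{9}$$

If $B^\diamond$ is effective, then (9) gives a section $s$ of $\pi$, necessarily the identity on $B^\triangleright$. The functor $B'(\hat0,s(-))$ extends $G$ and sends $\hat0$ to a point. So the cone $G$ lifts to pointed spaces. There the colimit of the constant diagram at a point is a point. Hence the identity of $|B|$ factors through a point, proving the first assertion.

It remains to check that $\operatorname{Fac}(f)^\diamond$ is aspherical when $T$ is. For morphisms inside $\operatorname{Fac}(f)$, use (7). A morphism in $E$ or $M$ has a terminal or initial factorization. The only other morphism is $\hat0\to\hat1$, whose category of factorizations is $\operatorname{Fac}(f)$. ∎

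**Example 8.2.** Let $B$ be the sphere $S^n$, viewed as a groupoid. All factorization categories of $B^\diamond$ are $n$-connective, while $B'$ has unique factorizations. By (9) and Theorem A, the counit for $B^\diamond$ is $\pi$. On mapping spaces from $\hat0$ to $\hat1$ it is $S^n\to *$. So Theorem D is optimal for every finite $n$.

For $n\ge1$, the triple $B^\diamond$ is a weak factorization system. Each $\hat0\to b$ lifts against each $b'\to\hat1$, because $S^n$ is connected. Neither $b\to\hat1$ nor $\hat0\to\hat1$ lifts against $b'\to\hat1$, and dually. By (9), $\operatorname{Fact}$ does not even reflect equivalences among weak factorization systems with $n$-connective factorization categories. Thus no finite degree of connectivity can replace weak contractibility in Theorem A.
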